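# Bandwidth Adaptive MSR Codes from Independent Product Matrix Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahdaviani, Mohajer and Khisti constructed minimum storage regenerating codes with small per-node storage that admit optimal exact repair from several different numbers of helpers. Their proof couples Product Matrix codes through a block tridiagonal data matrix and decodes by successive cancellation. We prove their theorem with neither device. Independent Product Matrix codes with generic multipliers already suffice, and reconstruction and repair both follow from one identity. The proof also covers numbers of helpers that are not multiples of $k-1$. The same identity gives a short analysis of the original explicit code over a small field.

## I. Introduction

A distributed storage system must keep a file available while its nodes fail and are replaced. A regenerating code [1] spreads a file of $F$ symbols over $n$ nodes, with $\alpha$ symbols on each, so that any $k$ nodes determine the file. A failed node is rebuilt by downloading $\beta$ symbols from each of $d$ *helpers*. At the *minimum storage regenerating* (MSR) point $F=k\alpha$, and $\beta$ takes its least possible value,

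$$\beta=\frac{\alpha}{d-k+1}. \tag{1}$$

Additional helpers therefore reduce the repair traffic. Since the number of available helpers varies, one would like a single code to meet (1) for several values of $d$. Such a code is called *bandwidth adaptive*.

The Product Matrix (PM) codes of Rashmi, Shah and Kumar [2] meet (1) with small $\alpha$ for one prescribed $d\ge 2k-2$. Adaptive exact repair was obtained asymptotically by Cadambe *et al.* [3], and with finite $\alpha$ by Ye and Barg [4]. In [4], and in the later improvement [5], $\alpha$ is exponential in $n$. Mahdaviani, Mohajer and Khisti [6], [7] removed the dependence on $n$ when $d$ ranges over multiples of $k-1$. Theirs is the only proof of this result that we know. It chains PM codes together in a block tridiagonal matrix. Reconstruction peels off the blocks in turn. Repair partitions the matrix differently for each $d$ and passes decoded interference from one part to the next.

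We show that the chaining is unnecessary. We store independent PM codes side by side, each with its own multipliers. If a helper divides its usual repair symbols by a difference of multipliers, the unwanted terms of all the codes become values of polynomials of degree less than $k-1$. They remain so under any fixed linear compression. Repair then amounts to one square linear system, whose determinant is seen to be non-zero by substituting zeros and ones.

Several ingredients come from earlier work. The component code and its reconstruction argument are those of [2], written with symmetric polynomials as in Duursma and Wang [8]. Interference alignment for repair goes back to Wu and Dimakis [9], and the division by differences resembles the Reed–Solomon repair of Guruswami and Wootters [10]. Choosing generic parameters after showing that a determinant is non-zero is a standard method; see [8], [11] for PM-type codes with a single $d$. Regenerating codes over polynomial quotient rings, which we use only in Section III-D, appear in [12] for a different purpose. Our contribution is the joint repair of the component codes.

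## II. Model and Main Results

### A. Model

We use the model of [6]. All stored and transmitted symbols belong to a finite field $\mathbb F_q$.

**Definition 1 (Bandwidth Adaptive MSR Code).** Let $D$ be a set of integers, each at least $k$. A *bandwidth adaptive MSR code* with parameters $(n,k,D,\alpha)$ encodes $F=k\alpha$ source symbols into $n$ nodes of $\alpha$ symbols each, with the following properties.

1. The contents of any $k$ nodes determine the source symbols.
2. For every $d\in D$, every node $f$, and every set $\mathcal H$ of $d$ other nodes, the content of $f$ can be recovered exactly from $\beta(d)=\alpha/(d-k+1)$ symbols sent by each node of $\mathcal H$.

No larger file can satisfy the first property, so $k\alpha$ is the total storage capacity.

### B. Main Results

**Theorem 1 ([6]).** *For all positive integers $n$, $k$ and $\delta$, there is a bandwidth adaptive MSR code with*

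$$\alpha=(k-1)\,\mathrm{lcm}(1,2,\dots,\delta),\qquad F=k\alpha,$$

*that performs exact repair from any $d_i=(i+1)(k-1)$ helpers with $\beta(d_i)=\alpha/(d_i-k+1)$, for every $i\in\{1,\dots,\delta\}$.*

For $k=1$ the file is empty, so we assume $k\ge2$.

Sections III-A to III-C give the complete proof. They show more: for any multiple $\alpha$ of $k-1$, one code over a large enough field handles every $d\ge 2k-2$ for which $d-k+1$ divides $\alpha$. The only outside result used, beyond interpolation and linear algebra, is the Schwartz–Zippel lemma.

Theorem 1 puts no bound on $q$, but the code of [6] is explicit and uses a small field. Section III-D, which is not needed for Theorem 1, recovers these two features by the same method.

## III. Coding Scheme

Put $\mu=k-1$, let $z$ be a positive integer, and set $\alpha=\mu z$.

### A. Coding for Storage

Let $R=\mathbb F_q^{\,z}$ with coordinatewise addition and multiplication, and identify $\mathbb F_q$ with the constant vectors. A polynomial over $R$ is just a list of $z$ polynomials over $\mathbb F_q$. Fix distinct points $e_1,\dots,e_n\in\mathbb F_q$, and *multipliers* $\lambda_1,\dots,\lambda_n\in R$ such that

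$$\lambda_h-\lambda_f\ \text{ is invertible in } R \text{ whenever } h\ne f. \tag{2}$$

The multipliers will be chosen in Section III-C.

The file is a pair of symmetric polynomials $A,B\in R[x,y]$ of degree less than $\mu$ in each variable. Each has $\mu(\mu+1)/2$ free coefficients in $R$, so the file has $z\mu(\mu+1)=k\alpha$ symbols. Node $j$ stores

$$c_j(y)=A(e_j,y)+\lambda_jB(e_j,y). \tag{3}$$

This polynomial has $\mu$ coefficients in $R$, that is, $\alpha$ symbols. Each of the $z$ coordinates of (3) is a PM code for its own part of the file.

Since $A$ and $B$ are symmetric, any two nodes $h,f$ satisfy

$$c_h(e_f)-c_f(e_h)=(\lambda_h-\lambda_f)\,B(e_h,e_f). \tag{4}$$

### B. Data Reconstruction

**Theorem 2.** *Any $k$ nodes determine $A$ and $B$.*

*Proof.* Let $K$ be a set of $k=\mu+1$ nodes and let $h\in K$. By (2) and (4), we know $B(e_h,e_j)$ for the $\mu$ other nodes $j\in K$. Interpolation gives $B(e_h,y)$, and then (3) gives $A(e_h,y)$. This holds for every $h\in K$, so interpolation in $x$ gives $A$ and $B$. ∎

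### C. Bandwidth Adaptive Exact Repair

Let node $f$ fail, and let $\mathcal H$ be a set of $d$ helpers such that $\beta=\alpha/(d-\mu)$ is a positive integer. Fix an $\mathbb F_q$-linear map $T:R\to\mathbb F_q^{\,\beta}$, depending only on $d$. Helper $h$ sends the $\beta$ symbols

$$r_h=T\big(w_h\,c_h(e_f)\big),\qquad\text{where } w_h=(\lambda_h-\lambda_f)^{-1}.$$

By (4),

$$r_h=T\big(w_h\,c_f(e_h)\big)+T\big(B(e_h,e_f)\big).$$

The last term is the value at $e_h$ of a polynomial of degree less than $\mu$ that is the same for all helpers. So consider the system

$$T\big(w_h\,c(e_h)\big)+b(e_h)=r_h,\qquad h\in\mathcal H, \tag{5}$$

in unknown polynomials $c$ and $b$ of degree less than $\mu$, with coefficients in $R$ and $\mathbb F_q^{\,\beta}$ respectively. Over $\mathbb F_q$ it has $d\beta$ equations in $\alpha+\mu\beta=d\beta$ unknowns, and it has a solution with $c=c_f$. **Hence node $f$ is repaired exactly whenever (5) is non-singular.**

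**Theorem 3.** *Let $q>n2^n\alpha$. The multipliers and the maps $T$ can be chosen so that (2) holds and (5) is non-singular for every $f$ and every $\mathcal H$ whose size $d$ satisfies $d\ge2\mu$ and $(d-\mu)\mid\alpha$.*

*Proof.* Since $d\ge2\mu$, we have $\beta\le z$. Let $T$ be a $\beta\times z$ Vandermonde matrix on distinct points, so that any $\beta$ of its columns are independent.

Fix $f$ and $\mathcal H$, and regard the coordinates of the $w_h$ as indeterminates. They occur linearly, and only in the $\alpha$ columns of (5) that belong to $c$. So the determinant $\Delta$ of (5) is a polynomial in them of degree at most $\alpha$.

To see that $\Delta$ is not the zero polynomial, make the following substitution. Give $\mu$ of the helpers $w_h=0$. Write the list $1,\dots,z$ down $\mu$ times in succession, and cut these $\alpha$ entries into $d-\mu$ runs of length $\beta$. Assign one run to each remaining helper, and let $w_h\in\{0,1\}^z$ be the indicator vector of its run. As $\beta\le z$, no run repeats an index, so each index lies in exactly $\mu$ runs.

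Suppose that $(c,b)$ solves (5) with these $w_h$ and with all $r_h=0$. The first $\mu$ helpers give $\mu$ roots of $b$, so $b=0$. For each remaining helper, $w_hc(e_h)$ lies in the kernel of $T$ and has at most $\beta$ non-zero coordinates, so it is zero. Every coordinate of $c$ thus has $\mu$ roots, and $c=0$. Hence $\Delta$ is non-zero at this substitution.

Now choose the multipliers independently and uniformly in $R$. Condition (2) fails with probability at most $\binom n2z/q$. For a fixed pair $(f,\mathcal H)$, condition on $\lambda_f$ and on the invertibility of $\lambda_h-\lambda_f$ for all $h\in\mathcal H$. The coordinates of the $w_h$ are then independent and uniform in $\mathbb F_q\setminus\{0\}$.

The Schwartz–Zippel lemma [13], [14] states that a non-zero polynomial of degree at most $\alpha$ vanishes with probability at most $\alpha/|S|$ when its variables are drawn independently and uniformly from a finite set $S$. So $\Delta$ vanishes with conditional probability at most $\alpha/(q-1)$. There are at most $n2^{n-1}$ pairs $(f,\mathcal H)$, and the total probability of failure is at most

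$$\left(\binom n2+n2^{n-1}\right)\frac{\alpha}{q-1}<1. \qquad ∎$$

*Proof of Theorem 1.* Take $z=\mathrm{lcm}(1,\dots,\delta)$. For each $i\le\delta$ we have $d_i\ge2\mu$, and $d_i-\mu=i\mu$ divides $\alpha$. Apply Theorems 2 and 3. ∎

**Remark 1.** If $n\ge 2k-1$, taking $\alpha=\mathrm{lcm}(k-1,k,\dots,n-k)$ gives one code with optimal exact repair for *every* $d$ with $2k-2\le d\le n-1$. The results of [6], [7] cover only multiples of $k-1$.

### D. An Explicit Code over a Small Field

Apart from Theorem 3, the arguments above use only (2) and the fact that $R$ is a commutative $\mathbb F_q$-algebra of dimension $z$. We may therefore take $R=\mathbb F_q[t]/(t^z)$ instead.

Choose non-zero points $e_j$ whose powers $u_j=e_j^{\mu}$ are distinct. This is possible if $q>\mu n$, and also if $q>n$ and $\gcd(\mu,q-1)=1$. Put

$$\lambda_j=u_j+t/u_j .$$

Then $\lambda_h-\lambda_f=(u_h-u_f)\big(1-t/(u_hu_f)\big)$. So (2) holds, with

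$$w_h=\frac1{u_h-u_f}\sum_{i=0}^{z-1}\frac{t^i}{(u_hu_f)^{i}}. \tag{6}$$

**Theorem 4.** *Let $m$ divide $z$, let $d=(m+1)\mu$, and let $T$ extract the $\beta=z/m$ coefficients of $t^{m-1},t^{2m-1},\dots,t^{z-1}$. Then (5) is non-singular for every $f$ and every set $\mathcal H$ of $d$ helpers.*

*Proof.* Let $(c,b)$ solve (5) with all $r_h=0$, and write $c=\sum_sC_s(x)t^s$. Suppose that $c\neq0$, and let $s$ be least with $C_s\ne0$. One of the extracted exponents is $s+p$ with $0\le p<m$. Let $b^*$ be the corresponding coordinate of $b$.

Multiply that coordinate of (5) by $(u_h-u_f)u_h^{\,p}$. By (6), the result says that

$$P(x)=\sum_{\ell=0}^{p}u_f^{\,\ell-p}\,x^{\ell\mu}\,C_{s+\ell}(x)+(x^\mu-u_f)\,x^{p\mu}\,b^*(x)$$

vanishes at $e_h$ for every $h\in\mathcal H$. As $\deg P<(p+2)\mu\le d$, we get $P=0$. The terms of degree at least $(p+1)\mu$ add up to $x^{(p+1)\mu}b^*$, so $b^*=0$. The terms of degree less than $\mu$ then add up to $u_f^{-p}C_s$, so $C_s=0$, a contradiction.

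Hence $c=0$. Now $b$ has $d$ roots, so $b=0$. ∎

With $z=\mathrm{lcm}(1,\dots,\delta)$, Theorems 2 and 4 give the code required by Theorem 1 explicitly.

**Remark 2.** Up to scaling, this is the code of [6]. Read its symmetric blocks $S_1,\dots,S_{2z}$ as symmetric polynomials, and put $S_0=0$, $A=\sum_{s<z}S_{2s+1}t^s$ and $B=\sum_{s<z}S_{2s+2}t^s$. The coefficient of $t^s$ in $c_j$ is

$$\big(u_j^{-1}S_{2s}+S_{2s+1}+u_jS_{2s+2}\big)(e_j,y).$$

Multiplied by $e_ju_j^s$, this is block $s+1$ of node $j$ in [6]. The tridiagonal data matrix thus describes a single PM code over $\mathbb F_q[t]/(t^z)$.

Distinctness of the $u_j$ is necessary for this code. If $u_h=u_f$, then (4) is a linear relation between the contents of two nodes, and $k$ nodes that include both cannot determine $k\alpha$ symbols. The field size $q\ge n$ stated in [7] should be read with this proviso.

## IV. Conclusion

The bandwidth adaptive MSR codes of Theorem 1 can be obtained from independent PM codes. Reconstruction is that of the PM code, and repair is one square linear system derived from identity (4). Generic multipliers handle every $d\ge2k-2$ for which (1) is an integer. Explicit multipliers handle the repair degrees of [6] over the same fields as the original code. We do not know whether explicit multipliers over a field of size linear in $n$ can cover the full range of Theorem 3.
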